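# A short proof of the uniqueness of Lagrangian trajectories for Leray solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galeati proved that the deterministic and stochastic trajectories of a Leray solution of the 3D Navier–Stokes equations are unique for almost every starting point. For data in $H^{1/2}$, he proved that the stochastic trajectories are unique for every starting point. We give a short, elementary proof of both theorems in their path-by-path form. It uses no maximal functions, Lorentz spaces, DiPerna–Lions theory or local well-posedness theory. Both results follow from one Gronwall estimate and from Agmon's inequality applied to a Taylor remainder.

## 1. Statement and background

We work on $\mathbb R^3$ with unit viscosity; other viscosities follow by rescaling. We write $\|\cdot\|_q$ for the $L^q$ norm and $C$ for absolute constants. The Fourier transform is unitary.

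Let $u_0\in L^2$ be divergence free. As in [G, Definition 1.1], a *Leray solution* is a limit $u$, in $L^2_{\rm loc}([0,\infty);L^2)$, of solutions $v=v^\ell$ of Leray's regularised system
$$
\partial_t v+\big((\rho_\ell*v)\cdot\nabla\big)v+\nabla\pi=\Delta v,\qquad \operatorname{div}v=0. \tag{1}
$$
Here the $\rho_\ell$ are standard mollifiers and $v^\ell_0\to u_0$ in $L^2$.

Given $x\in\mathbb R^3$ and a continuous path $\gamma:[0,\infty)\to\mathbb R^3$, we consider continuous solutions of
$$
y_t=x+\int_0^t u_s(y_s)\,ds+\gamma_t . \tag{2}
$$
When $\gamma$ is random, we call (2) *well posed at $x$* if, almost surely, it has exactly one solution among all continuous paths, and this solution is adapted to the completed filtration of $\gamma$. This property includes strong existence, pathwise uniqueness and path-by-path uniqueness.

**Theorem 1.** *Let $u$ be a Leray solution with $u_0\in L^2$. Then $u\in L^1_{\rm loc}([0,\infty);C_0(\mathbb R^3))$, and (2) has a solution for every $x$ and $\gamma$. Moreover:*

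**(a)** *For every continuous path $\gamma$, in particular $\gamma=0$, the solution is unique for almost every $x$.*

**(b)** *For every continuous stochastic process $\gamma$, equation (2) is well posed at almost every $x$.*

**(c)** *Let $\gamma=\varepsilon W$, where $\varepsilon>0$ and $W$ is a Brownian motion. Then (2) is well posed at every $x$ if $u_0\in H^{1/2}$, or more generally if*
$$
K(t):=\int\min(1,t|\xi|^2)\,|\hat u_0(\xi)|^2\,d\xi=o(\sqrt t)\qquad\text{as }t\downarrow0. \tag{3}
$$

Data in $H^{1/2}$ satisfy (3) by dominated convergence, because $t^{-1/2}\min(1,t|\xi|^2)\le|\xi|$. The converse fails: take $|\hat u_0|^2=\mathbf 1_{|\xi|\ge2}\,|\xi|^{-4}/\log|\xi|$.

### Previous results

Foias, Guillopé and Temam [FGT1, FGT2] proved that trajectories exist. For $H^{1/2}$ data, Chemin and Lerner [CL] proved their uniqueness while the solution is strong, and Dashti and Robinson [DR] simplified that proof. Robinson and Sadowski [RS] obtained almost-everywhere uniqueness for all time, for suitable weak solutions with $H^{1/2}$ data and $\gamma=0$. Zhang and Zhao [ZZ] constructed probabilistically weak solutions in the Brownian case.

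Theorem 1, with $u_0\in H^{1/2}$ in (c), is due to Galeati [G, Theorems 1.2, 1.3 and 4.7–4.9]. His is the only earlier proof that I know.

### What is new

The main contribution is the proof. It makes the following replacements.

| Task | Tools used in [G] | Tools used here |
|---|---|---|
| One-sided Lipschitz bound | Lorentz-space interpolation and Hölder inequality; Morrey's estimate; the Hardy–Littlewood and Stein maximal theorems | Agmon's inequality for a Taylor remainder |
| Reference trajectories | DiPerna–Lions–Ambrosio flows and their stability theory | Smooth flows and Fatou's lemma |
| Small times in (c) | Local $H^{1/2}$ theory; weak–strong uniqueness; the log-Lipschitz theorem of [CL] | One $L^2$ energy estimate |
| Effect of the noise in (c) | Density regularity from [ZZ]; restarting the flow | Nash's $L^2$ bound for a smooth drift |
| Strong existence | Weak existence and Yamada–Watanabe | Pathwise convergence of the smooth flows |

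The proof also gives the weaker hypothesis (3), and a version of (c) for general drifts (Proposition 4).

I keep two ingredients of [G]. One is the $H^2$ estimate of [FGT1], which is reproved below. The other is the idea of applying Gronwall's lemma with a one-sided Lipschitz bound, which comes from [CC, BCD]. Balancing a short initial time interval against a logarithmically divergent integral is an idea from [DR]. Bounds on the laws of smooth approximations are used to construct strong solutions in [CJ].

Apart from textbook analysis, we use two classical facts about smooth equations.

* **(F1)** Solutions of (1) lie in $C([0,\infty);L^2)\cap C^1((0,\infty);H^k)$ for every $k$, and satisfy $\|v_t\|_2^2+2\int_0^t\|\nabla v_s\|_2^2\,ds=\|v_0\|_2^2$. See [L] and [RRS, Chapter 14].
* **(F2)** Let $U(t,x)$ be smooth and bounded together with all its derivatives. The solution of $dX=U(t,X)\,dt+\varepsilon\,dW$, $X_0=x$, has a smooth density for $t>0$, which solves the Fokker–Planck equation. The density and its derivatives have Gaussian decay in space, locally uniformly in $t>0$. See [F]. The constants in this decay play no role below.

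## 2. A one-sided Lipschitz bound

For $f\in H^2(\mathbb R^3)$, always taken continuous, put
$$
N(f)=\|\nabla f\|_2^{1/2}\|\nabla^2f\|_2^{1/2},\qquad Lf(x)=\sup_{z\ne0}\frac{|f(x+z)-f(x)|}{|z|}.
$$
We have $f\in C_0$ and
$$
\|f\|_\infty\le CN(f),\qquad \|\nabla f\|_3\le CN(f). \tag{4}
$$
The first bound is Agmon's inequality. To prove it, split frequencies at $|\xi|=M$ and use Cauchy–Schwarz to get $\|\hat f\|_1\le C(M^{1/2}\|\nabla f\|_2+M^{-1/2}\|\nabla^2f\|_2)$, then optimise in $M$. The second follows from Hölder's inequality and Sobolev's inequality $\|g\|_6\le C\|\nabla g\|_2$.

**Lemma 2.** *If $f\in H^2(\mathbb R^3)$ and the random point $Z$ has a density $p\in L^2$, then*
$$
\mathbb E\,Lf(Z)\le C\,\|p\|_2^{2/3}N(f).
$$

*Proof.* Fix $r>0$ and a smooth cutoff $\chi$ equal to $1$ on $\{|z|\le1\}$ and to $0$ on $\{|z|\ge2\}$. Put
$$
R(x,z)=f(x+z)-f(x)-\nabla f(x)z,\qquad F(x,z)=\frac{\chi(z/r)}{|z|}\,R(x,z).
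$$
We shall apply Agmon's inequality to $F$ in the variable $z$.

We have $\nabla_zR=\nabla f(x+z)-\nabla f(x)$ and $\nabla_z^2R=\nabla^2f(x+z)$. Taylor's formula and translation invariance of the $L^2(dx)$ norm give
$$
\|\nabla_z^jR(\cdot,z)\|_2\le2|z|^{k-j}\|\nabla^kf\|_2\qquad(k=1,2,\quad 0\le j\le k).
$$
The derivatives of order $i\le2$ of $\chi(z/r)/|z|$ are bounded by $C|z|^{-1-i}\mathbf 1_{|z|\le2r}$. By Leibniz's rule, for $k=1,2$,
$$
\iint|\nabla_z^kF|^2\,dx\,dz\le C\|\nabla^kf\|_2^2\int_{|z|\le2r}\frac{dz}{|z|^2}\le Cr\,\|\nabla^kf\|_2^2 .
$$
Likewise $F\in L^2(\mathbb R^6)$. So for almost every $x$, the function $F(x,\cdot)$ lies in $H^2(\mathbb R^3\setminus\{0\})=H^2(\mathbb R^3)$. (The origin is removable: multiply test functions by $1-\chi(z/\eta)$, whose gradient has $L^2$ norm $O(\eta^{1/2})$, and let $\eta\to0$.)

Let $S(x)=\sup_{z\ne0}|F(x,z)|$. By (4) and Cauchy–Schwarz,
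$$
\|S\|_2^2\le C\int\|\nabla_zF(x,\cdot)\|_2\,\|\nabla_z^2F(x,\cdot)\|_2\,dx\le Cr\,N(f)^2 .
$$
Separating the cases $|z|\le r$ and $|z|>r$ gives
$$
Lf\le|\nabla f|+S+2\|f\|_\infty/r .
$$
Integrate against $p$, using Hölder's inequality, (4) and $\|p\|_{3/2}\le\|p\|_1^{1/3}\|p\|_2^{2/3}$. This yields
$$
\mathbb E\,Lf(Z)\le CN(f)\big(\|p\|_2^{2/3}+r^{1/2}\|p\|_2+r^{-1}\big).
$$
Take $r=\|p\|_2^{-2/3}$. ∎

## 3. Two energy estimates

The next lemma is all that we need from the Navier–Stokes equations.

**Lemma 3.** *A Leray solution satisfies $u_s\in H^2$ for almost every $s$, and*
$$
G(t):=\int_0^tN(u_s)\,ds<\infty\qquad\text{for all }t>0.
$$
*If (3) holds, then $G(t)=o(\sqrt t)$ as $t\downarrow0$.*

*Proof.* Fix $t>0$. Write $v=v^\ell$ and $w=\rho_\ell*v$, so that $\operatorname{div}w=0$ and $\|w\|_q\le\|v\|_q$ for every $q$. Put
$$
a(s)=\|\nabla v_s\|_2,\qquad b(s)=\|\Delta v_s\|_2=\|\nabla^2v_s\|_2,\qquad D(t)=\limsup_{\ell\to\infty}\int_0^ta^2\,ds .
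$$
By (F1), $D(t)\le\frac12\|u_0\|_2^2$.

*First estimate* (following [FGT1], in the form used in [G]). Test (1) with $-\Delta v$. By (4) and Young's inequality,
$$
\tfrac12(a^2)'+b^2\le\|w\|_\infty ab\le C(ab)^{3/2}\le\tfrac12b^2+Ca^6 .
$$
Let $m(s)=t^{-1/2}+a(s)^2$. Dividing by $m^2$ gives $b^2/m^2\le Ca^2+(1/m)'$. Hence
$$
b^{2/3}=m^{2/3}(b^2/m^2)^{1/3}\le m+b^2/m^2\le t^{-1/2}+Ca^2+(1/m)' .
$$
Since $0<1/m\le\sqrt t$, integration gives $\int_0^tb^{2/3}\,ds\le2\sqrt t+C\int_0^ta^2\,ds$.

Along a subsequence, $v^\ell_s\to u_s$ in $L^2$ for almost every $s$. Lower semicontinuity of the norms and Fatou's lemma give
$$
\int_0^t\|\nabla u_s\|_2^2\,ds\le D(t),\qquad \int_0^t\|\nabla^2u_s\|_2^{2/3}\,ds\le2\sqrt t+CD(t).
$$
By Hölder's inequality,
$$
G(t)\le D(t)^{1/4}\big(2\sqrt t+CD(t)\big)^{3/4}<\infty. \tag{5}
$$

*Second estimate.* By (5), it remains to show that (3) implies $D(t)=o(\sqrt t)$. With $t$ still fixed, define a divergence-free field $\phi$, independent of $s$, by $\hat\phi=\mathbf 1_{|\xi|\le t^{-1/2}}\hat u_0$. By Plancherel's theorem and (4),
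$$
\|u_0-\phi\|_2^2+t\|\nabla\phi\|_2^2=K(t),\qquad 
\|\nabla\phi\|_3^2\le Ct^{-1/2}\|\nabla\phi\|_2^2\le Ct^{-3/2}K(t).
$$
Let $E(s)=\|v_s-\phi\|_2^2$ and test (1) with $v-\phi$. Since $\operatorname{div}w=0$ and $\|w\|_6\le Ca$,
$$
\tfrac12E'+a^2=\langle\nabla v,\nabla\phi\rangle-\langle(w\cdot\nabla)\phi,v-\phi\rangle
\le a\|\nabla\phi\|_2+Ca\|\nabla\phi\|_3\sqrt E .
$$
By Young's inequality, $E'+a^2\le2K(t)/t+Ct^{-3/2}K(t)E$. Apply Gronwall's lemma to $E(s)+\int_0^sa^2$ on $[0,t]$. As $E(0)\to\|u_0-\phi\|_2^2\le K(t)$ when $\ell\to\infty$, we obtain
$$
D(t)\le3K(t)\exp\big(CK(t)/\sqrt t\big).
$$
Under (3), this is $o(\sqrt t)$. ∎

## 4. The trajectories

Theorem 1 follows from Lemma 3 and the next proposition.

**Proposition 4.** *Let $u\in L^1_{\rm loc}([0,\infty);L^2)$ be any divergence-free field such that $u_s\in H^2$ for almost every $s$ and $G(t)=\int_0^tN(u_s)\,ds<\infty$ for all $t$. Then $u\in L^1_{\rm loc}([0,\infty);C_0)$, equation (2) always has a solution, and (a) and (b) hold. If also $G(t)=o(\sqrt t)$ as $t\downarrow0$, then (2) with $\gamma=\varepsilon W$ is well posed at every $x$, for every $\varepsilon>0$.*

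*Proof.* **Step 1: existence and adaptedness.** By (4), $u\in L^1_{\rm loc}([0,\infty);C_0)$. After changing $u$ on a null set of times, we may assume that it is Borel and that $u_s\in H^2$ for every $s$.

Mollify $u\mathbf 1_{[0,n]}(t)$ in space and time at a small enough scale. This gives smooth divergence-free fields $u^n$, each bounded together with all its derivatives, such that
$$
\int_0^n\|u_s-u^n_s\|_\infty\,ds\le\frac1n .
$$
Let $X^n=X^n(x,\gamma)$ solve (2) with $u^n$ in place of $u$. It is continuous in $(x,\gamma)$, and $X^n_t$ depends on $\gamma$ only through $\gamma|_{[0,t]}$. Moreover, $X^n_t-\gamma_t$ is the classical flow of the divergence-free field $u^n_t(\cdot+\gamma_t)$. By Liouville's theorem, $x\mapsto X^n_t(x,\gamma)$ is a volume-preserving diffeomorphism.

Fix $(x,\gamma)$. The functions $s\mapsto\|u^n_s\|_\infty$ converge in $L^1_{\rm loc}$, so the paths $X^n$ are uniformly bounded and equicontinuous on compact intervals. By Arzelà–Ascoli they are precompact, and by dominated convergence every limit point solves (2). Thus a solution exists.

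If the solution is unique, the whole sequence $X^n$ converges to it. For random $\gamma$, an almost surely unique solution is therefore an almost sure limit of adapted processes, and so is adapted. It remains only to prove the uniqueness assertions, and it suffices to do so on $[0,T]$ for each integer $T\ge1$.

**Step 2: a uniqueness criterion.** For $n>T$ and $0\le\delta<T$, put
$$
H_n^\delta(x,\gamma)=\int_\delta^TLu_s\big(X^n_s(x,\gamma)\big)\,ds\in[0,\infty].
$$
This is a Borel function of $(x,\gamma)$, since the supremum defining $L$ may be restricted to rational $z$.

Every solution $y$ of (2) on $[0,T]$ satisfies
$$
|y_t-X^n_t|\le\frac1n+\int_0^t|u_s(y_s)-u_s(X^n_s)|\,ds .
$$
Bound the integrand by $2\|u_s\|_\infty\le CN(u_s)$ for $s\le\delta$, and by $Lu_s(X^n_s)\,|y_s-X^n_s|$ for $s>\delta$. Gronwall's lemma gives
$$
\sup_{t\le T}|y_t-X^n_t|\le\Big(\frac1n+CG(\delta)\Big)\exp H_n^\delta .
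$$
Neither $X^n$ nor the right side depends on $y$. By the triangle inequality, the solution on $[0,T]$ is unique whenever, for some sequence $\delta_n$,
$$
\liminf_{n\to\infty}\Big(\frac1n+G(\delta_n)\Big)\exp H_n^{\delta_n}(x,\gamma)=0. \tag{6}
$$

**Step 3: almost every starting point.** Take $\delta_n=0$. Fix $\gamma$, and let $x$ be random with the standard Gaussian density $p$. By volume preservation, $X^n_s(x,\gamma)$ has density $p\circ(X^n_s)^{-1}$, whose $L^2$ norm is $\|p\|_2$. Fatou's lemma and Lemma 2 give
$$
\int\liminf_nH_n^0(x,\gamma)\,p(x)\,dx\le\liminf_n\int H_n^0(x,\gamma)\,p(x)\,dx\le CG(T). \tag{7}
$$
So $\liminf_nH^0_n<\infty$ for almost every $x$, and (6) holds at those points. This proves (a).

If $\gamma$ is random, take expectations in (7). By Tonelli's theorem, for almost every $x$ we have $\liminf_nH_n^0<\infty$ almost surely. This proves (b).

**Step 4: every starting point.** Assume $G(t)=o(\sqrt t)$. Fix any $x$, let $\gamma=\varepsilon W$, and let $p_t$ be the density of $X^n_t$. We recall Nash's argument [N]. By (F2) and $\operatorname{div}u^n=0$,
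$$
\partial_tp+u^n\cdot\nabla p=\tfrac12\varepsilon^2\Delta p .
$$
Also $\|p_t\|_2\le\|p_t\|_1^{2/5}\|p_t\|_6^{3/5}\le C\|\nabla p_t\|_2^{3/5}$. When we test the equation with $p$, the drift term vanishes, so
$$
\frac d{dt}\|p_t\|_2^2=-\varepsilon^2\|\nabla p_t\|_2^2\le-\frac{\varepsilon^2}{C}\|p_t\|_2^{10/3}.
$$
Thus $\frac d{dt}\|p_t\|_2^{-4/3}\ge\varepsilon^2/C$, and $\|p_t\|_2^{2/3}\le C/(\varepsilon\sqrt t)$ uniformly in $n$.

Take $\delta_n=n^{-2}$. Lemma 2 and an integration by parts give
$$
\mathbb E\,H_n^{\delta_n}\le\frac C\varepsilon\int_{n^{-2}}^T\frac{G'(t)}{\sqrt t}\,dt
\le\frac C\varepsilon\left(\frac{G(T)}{\sqrt T}+\frac12\int_{n^{-2}}^T\frac{G(t)}{\sqrt t}\,\frac{dt}t\right)=o(\log n).
$$
By Fatou's lemma, $\liminf_nH_n^{\delta_n}/\log n=0$ almost surely. In particular, almost surely $\exp H_n^{\delta_n}\le\sqrt n$ for infinitely many $n$. Since $G(\delta_n)=o(1/n)$, condition (6) holds almost surely.

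This proves the proposition, and with it Theorem 1. ∎

## 5. Remarks

1. Lemma 2 also recovers the asymmetric Lusin–Lipschitz estimate of [G, Corollary 4.3]. Take $Z$ uniform on a set $A\subset\{Lf>\lambda\}$ of finite positive measure. The lemma gives $\lambda|A|^{1/3}\le CN(f)$, that is, $\|Lf\|_{L^{3,\infty}}\le CN(f)$. Lemma 3 then gives integrability in time for $f=u_t$.

2. Galeati conjectures that pathwise uniqueness in (c) holds for every $u_0\in L^2$. We do not address this conjecture: Step 4 uses the scale-invariant condition $G(t)=o(\sqrt t)$.
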